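\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\WW}{{\mathcal W}}

\newtheorem{theo}{{\sc \bf Theorem}}[section]
\newtheorem{lem}[theo]{{\sc \bf Lemma}}
\newtheorem{prop}[theo]{{\sc \bf Proposition}}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]

\begin{document}

\title[Smooth Derivations Generate Flows]{Smooth Derivations for Compact and Abelian Lie Group Actions Generate Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let a Lie group which is either compact or abelian act on a C$^*$-algebra. We prove that every $*$-derivation of the algebra of smooth elements is closable and that its closure generates a one-parameter group of automorphisms. No further assumption is made on the algebra, the action or the derivation.
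\end{abstract}

\maketitle

\section{Introduction}

A smooth vector field on a closed manifold integrates to a flow. The theory of noncommutative vector fields, developed in the 1980s and surveyed in Bratteli's monograph \cite{B}, replaces the manifold by a C$^*$-algebra $A$ with an action of a Lie group $G$, and vector fields by derivations on the algebra $A_\infty$ of smooth elements. It has two basic problems. The first is to decompose such derivations into a standard part and an approximately inner part \cite{BEJ}. Klimek, McBride, Rathnayake, Sakai and Wang \cite{KMRSW} did this for derivations on the polynomial subalgebras of Bunce-Deddens and Bunce-Deddens-Toeplitz algebras, and the lifting conjecture they raised was proved in \cite{KM}.

This paper is about the second problem: is every $*$-derivation $\delta:A_\infty\to A_\infty$ a pregenerator? In other words, does its closure exist and generate a one-parameter group of automorphisms of $A$? For compact $G$ the question is also asked for derivations on the algebra $A_F$ of $G$-finite elements, see \cite{B}, \cite{BG}.

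Positive results are known in three kinds of situations. For commutative $A$, Bratteli, Digernes, Goodman and Robinson \cite{BDGR} treated $G=\R$ and compact Lie groups. Derivations commuting with the action were studied in \cite{BJ}, \cite{GJ}, \cite{GJP}. Finally, there are theorems for special actions: Kishimoto \cite{Ki} covered approximately inner flows on simple unital algebras, and various ergodicity, freeness and spectral conditions are used in \cite{BEJ}, \cite{BG}, \cite{BK}, \cite{KR}. To our knowledge the question has remained open without such hypotheses, both for abelian and for compact groups.

Our main result, Theorem \ref{main}, is that the answer is yes for every action of a compact Lie group or an abelian Lie group on an arbitrary C$^*$-algebra. For compact groups it is enough that $\delta$ maps $A_F$ into $A_\infty$ and is bounded on each isotypic component, with no condition on the growth of the bounds. For abelian groups we prove more when $A$ is separable and any two nonzero invariant ideals intersect, for example when $A$ is separable and simple: the flow then preserves $A_\infty$. We do not settle the problem for Lie groups which are neither compact nor abelian.

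The classical commutator theorems \cite{RS}, \cite{Ro} apply to operators which are symmetric or dissipative and whose commutators with the Lie algebra are of first order. For a smooth derivation the first property is not known in advance, and the second can fail. We start in an irreducible covariant representation, where the action on the commutant is ergodic. For $G=\R^d$, the spectrum of that action divides the directions of $G$ into two classes. The derivation is of first order in one class and invariant, up to a bounded term, in the other. For compact $G$ we prove that connections on finitely generated modules over an ergodic algebra are always of first order. We then pass from these representations to $A$ by studying the functionals which annihilate the range of $1\pm\delta$.

The last section contains examples. They show that the flow need not preserve $A_\infty$ in general, and that the result on $A_F$ fails for compact groups which are not Lie groups.

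\section{Definitions and preliminary results}

This section fixes the notation and collects some general facts about derivations. The letter $C$ stands for constants which may change from line to line.

\subsection{Smooth elements}
Let $\alpha$ be a strongly continuous action of a compact or abelian Lie group $G$ on a C$^*$-algebra $A$, and let $A_\infty$ consist of the elements with a smooth orbit map. Our problem does not change if we adjoin a unit to $A$ or replace $G$ by its identity component, and a connected abelian Lie group is a quotient of $\R^d$. So we assume that $A$ is unital and that $G$ is either $\R^d$ or a compact connected group of dimension $d$.

Choose a basis $X_1,\dots,X_d$ of the Lie algebra $\mathfrak g$, orthonormal for an invariant inner product, and write:
\[
\alpha_{\exp tX_j}=e^{itD_j},\qquad \Delta=\sum_jD_j^2,\qquad \alpha_f=\int f(g)\alpha_g\,dg.
\]
For a word $\gamma$ in $1,\dots,d$ let $D^\gamma$ be the corresponding product. The norms $\|x\|_{C^m}=\max_{|\gamma|\le m}\|D^\gamma x\|$ make $A_\infty$ a Fr\'echet $*$-algebra. It is closed under inverses and under smooth functional calculus of self-adjoint elements. In a unitary representation we write $P_j$ instead of $D_j$. For an operator $T$, the symbol $T_\gamma$ denotes its iterated commutator with the $D_j$, or the $P_j$, listed in $\gamma$.

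If $G=\R^d$ and $\chi(p)=\int f(t)e^{it\cdot p}dt$, we put $\chi(D)=\alpha_f$. The Arveson spectrum of an element is called its $\alpha$-spectrum. We write $B(p,r)$ for the closed ball and $\langle p\rangle=(1+|p|^2)^{1/2}$.

If $G$ is compact, $A_F$ is the algebraic sum of the isotypic components. The operator $\Lambda=(1+\Delta)^{1/2}$ is a scalar on each of them, and $E_R$ is the projection onto the sum of the finitely many components with $\Lambda\le R$. Thus $E:=E_1$ is the expectation onto the fixed point algebra $A^G$. The same notation is used in all representations of $G$. The Sobolev inequality for the functions $g\mapsto\alpha_g(x)\xi$ gives:
\begin{equation}\label{sobolev}
\|x\|^2\le C\,\|E((\Lambda^dx)^*\Lambda^dx)\|.
\end{equation}

\subsection{Derivations}
We work with two classes of derivations.

\begin{defin}
A {\it smooth derivation} is a derivation $\delta:A_\infty\to A_\infty$. For compact $G$, a {\it locally bounded derivation} is a derivation $\delta:A_F\to A_\infty$ which is norm bounded on every $E_RA$.
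\end{defin}

If $\delta$ is a smooth derivation, so is every $\delta_\gamma$. If $\delta$ is locally bounded, then $\delta E_R:A\to A_\infty$ is continuous by the closed graph theorem.

A $*$-derivation is {\it conservative} if $\|x+\lambda\delta(x)\|\ge\|x\|$ for all real $\lambda$ and all $x$ in its domain. It is a pregenerator if and only if it is conservative and both $1+\delta$ and $1-\delta$ have dense range \cite[Theorem 3.2.50]{BR}. Our hypotheses are always symmetric in $\pm\delta$, so we only discuss $1-\delta$.

The proof of the next statement follows Ringrose's method \cite{Ri}; compare also \cite{L}.

\begin{prop}\label{autocont}
Every smooth derivation is continuous on $A_\infty$.
\end{prop}

\begin{proof}
Let $J$ be the set of norm limits of sequences $\delta(x_n)$ with $x_n\to0$ in $A_\infty$. It is a closed ideal of $A$, and by the closed graph theorem we must show that $J=0$.

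Suppose that $a_n\in A_\infty$ satisfy $a_na_m=0$ for $n\ne m$ and $a_n^2J\ne0$ for all $n$. Then $x\mapsto\|\delta(a_n^2x)\|$ is unbounded on every neighborhood of zero. So we can choose $x_n$ such that $x=\sum a_nx_n$ converges in $A_\infty$ and $\|\delta(a_n^2x_n)\|>n(\|a_n\|+\|\delta(a_n)\|)$. This contradicts the identity:
\[
\delta(a_n^2x_n)=\delta(a_n)x+a_n\delta(x).
\]
Taking for $a_n$ disjointly supported smooth functions of a self-adjoint $a\in A_\infty$, we see that the image $\dot a$ of $a$ in $A/J^\perp$ has finite spectrum, where $J^\perp$ is the annihilator of $J$.

By Baire's theorem there is $n$ such that $1\wedge\dot a\wedge\dots\wedge\dot a^n=0$ on a nonempty open set of such $a$. This is a polynomial identity, so it holds for all of them. By density, each self-adjoint element of $A/J^\perp$ has at most $n$ spectral values. Hence $A/J^\perp$ is finite dimensional, and so is $J$, which embeds in it. Thus $J=pA$ for a central projection $p$, which is invariant because $G$ is connected. Derivations vanish on central projections, so $p\delta(x)=\delta(px)$ depends continuously on $x$. This gives $J=pJ=0$.
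\end{proof}

\begin{lem}\label{separable}
Let $\delta$ be smooth or locally bounded. Every element of its domain lies in a separable invariant unital C$^*$-subalgebra $B$ on which $\delta$ restricts to a derivation of the same kind.
\end{lem}

\begin{proof}
Let $B^1$ be generated by $1$ and the orbit of the element, and let $B^{n+1}$ be the invariant C$^*$-algebra generated by $B^n$ and by $\delta(B^n_\infty)$, respectively $\delta(B^n_F)$. By continuity these algebras are separable and the closure of their union has the required property.
\end{proof}

By the criterion above, if all these restrictions are pregenerators then so is $\delta$.

\subsection{Weak closures}
The functionals on $A$ with a norm continuous orbit form a closed $A$-bimodule. It is therefore the predual of a direct summand $\MM$ of $A^{**}$. This von Neumann algebra contains $A$, and $\alpha$ extends to a $\sigma$-weakly continuous action on it. Let $\MM_\infty$ be its algebra of norm smooth elements and $\MM_c$ the norm closure of $\MM_\infty$. We call a linear map on $\MM_\infty$ {\it normal} if it is $\sigma$-weakly continuous on bounded subsets of the Fr\'echet space $\MM_\infty$. Difference quotients converge uniformly on such sets. Hence the $D_j$ are normal, and the $\sigma$-weak closure of such a set is again bounded in $\MM_\infty$.

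The following lemma is a variant of a result of Ikunishi \cite{I}.

\begin{lem}\label{extension}
\begin{enumerate}
\item Every $\psi\in A^*$ has a unique normal extension to $\MM_\infty$, and it satisfies $|\psi(x)|\le\|\psi\|\|x\|$.
\item A smooth $*$-derivation $\delta$ extends to a normal smooth $*$-derivation of $\MM_\infty$. A locally bounded one extends to a locally bounded $*$-derivation $\MM_F\to\MM_\infty$ such that every $\delta E_R$ is normal.
\item If $\delta$ is smooth, $(\pi,U)$ is a covariant representation and $M=\pi(A)''$, then $\delta$ induces a normal smooth $*$-derivation of $M_\infty$ which preserves $\pi(A)_\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Dixmier-Malliavin theorem \cite{DM}, each $x\in\MM_\infty$ is a finite sum of elements $\alpha_f(y)$ with $f\in C_c^\infty(G)$ and $y\in\MM_c$. By Kaplansky's density theorem, $x$ is therefore the $\sigma$-weak limit of a net $x_i$ which is bounded in $A_\infty$. So normal extensions are unique.

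By the Hahn-Banach theorem, a continuous functional on $A_\infty$ is a finite sum $\sum\omega_\gamma\circ D^\gamma$ with $\omega_\gamma\in A^*$. We have $(1+\Delta)^{-1}=\alpha_k$ with $k\in L^1(G)$, and $\omega_\gamma\circ\alpha_k\in\MM_*$. So we may take $\omega_\gamma\in\MM_*$, and the same formula defines a normal extension. The bound in (1) follows from $\psi(\alpha_f(x))=(\psi\circ\alpha_f)(x)$, with $f$ running through an approximate identity.

Let $S:A_\infty\to A_\infty$ be continuous. The previous paragraph, applied to $\omega\circ S$ for $\omega\in\MM_*$, shows that $S(x):=\lim S(x_i)$ is a well-defined normal map into $\MM_\infty$. Take $S=\delta$ or $S=\delta E_R$. The Leibniz rule follows by passing to the limit in one variable at a time, and this proves (2).

In (3) we can identify $M$ with $c\MM$ for an invariant central projection $c$, and $\delta(c)=0$. The last claim follows from Proposition \ref{autocont}, since $\pi(A_\infty)$ is dense in $\pi(A)_\infty$.
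\end{proof}

\section{Irreducible covariant representations}

In the first three subsections $G=\R^d$, and in the last two $G$ is compact.

\subsection{Columns}
Let $\R^d$ act continuously on a von Neumann algebra $M$ with separable predual. A {\it column} is a countable family $y=(y_i)$ in $M$ for which the following norm is finite:
\[
\|y\|=\Big\|\sum_iy_i^*y_i\Big\|^{1/2}.
\]
It is {\it isometric} if $\sum y_i^*y_i=1$. Linear maps act on columns entrywise. The product $vy=(v_iy_j)_{i,j}$ satisfies $\|vy\|\le\|v\|\|y\|$, with equality if $v$ is isometric. If $y_i$ has $\alpha$-spectrum in $B(p_i,r)$, then we have Bernstein's inequality:
\begin{equation}\label{bernstein}
\|((D-p_i)^\gamma y_i)_i\|\le C_{r,\gamma}\|y\|,
\end{equation}
because $(D-p_i)^\gamma y_i=\int f(t)e^{-it\cdot p_i}\alpha_t(y_i)\,dt$ with $f$ independent of $i$.

For bounded derivations, estimates on columns are known from work on the similarity problem \cite{H}. The usual proofs rely on polar decompositions, which destroy smoothness, so we use interpolation instead. For $\omega\in M_*$ put $(x\omega)(a)=\omega(ax)$. Kosaki \cite{Ko} proved that if $\varphi\in M_*$ is positive and faithful and $M$ is embedded in $M_*$ by $x\mapsto x\varphi$, then the norm of $x$ in the complex interpolation space $[M,M_*]_{1/2}$ is $\varphi(x^*x)^{1/2}$.

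\begin{lem}\label{interpolation}
Let $S:M\to M$ be bounded and linear, and let $\varphi$ be a faithful normal state. Suppose that $\|S(x)\varphi\|\le\sup_{\nu\geq1}\|x\omega_\nu\|$ for all $x$, where $\omega_\nu\in M_*$. Then for every column $y$ we have:
\[
\sum_i\varphi(S(y_i)^*S(y_i))\le\|S\|\Big(1+\sum_\nu\|\omega_\nu\|\Big)\|y\|^2.
\]
\end{lem}

\begin{proof}
Assume that the sum is finite and put $\omega_0=\varphi$. Take the polar decomposition of the normal functional $b\mapsto\sum_{\nu\ge0}\omega_\nu(b_{\nu0})$ on $M\bar\otimes B(\ell^2)$. It gives a positive $\psi\in M_*$ and contractions $u_\nu\in M$ such that $\omega_\nu(a)=\psi(u_\nu a)$ and $\|\psi\|\le\sum_{\nu\ge0}\|\omega_\nu\|$. Since $\omega_0$ is faithful, so is $\psi$. Moreover $\|S(x)\varphi\|\le\|x\psi\|$. Interpolation now gives $\varphi(S(x)^*S(x))\le\|S\|\psi(x^*x)$, and we sum over $x=y_i$.
\end{proof}

\begin{prop}\label{columns}
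For every normal smooth derivation $\partial$ of $M_\infty$ there are $C$ and $m$ such that $\|\partial y\|\le C\|y\|_{C^m}$ for all columns $y$ with entries in $M_\infty$.
\end{prop}

\begin{proof}
It is enough to consider finite columns. Let $1=\sum_{j\ge0}\chi_j$ be a Littlewood-Paley partition with $\chi_j$ supported in $B(0,2^{j+1})$, and write $\chi_j(D)=\alpha_{f_j}$. For elements as well as for columns we have:
\begin{equation}\label{LP}
\|\chi_j(D)y\|\le C_m2^{-mj}\|y\|_{C^m}.
\end{equation}
Put $S=S_{jl}=\chi_j(D)\partial\chi_l(D)$ and $R=2^{j+l}$. We claim that there are $C,\kappa$, independent of $j,l$, such that:
\begin{equation}\label{claim}
\|Sy\|\le CR^\kappa\|S\|^{1/2}\|y\|.
\end{equation}
This implies the proposition. Indeed, the continuity of $\partial$ and \eqref{LP} give $\|S_{jl}\|^{1/2}\le C2^{-(\kappa+1)j}2^{m'l}$ for some $m'$. Since $S_{jl}y=S_{jl}\sum_{|i-l|\le1}\chi_i(D)y$, we can then sum over $j$ and $l$, using \eqref{LP} with $m>m'+\kappa$.

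The element $z=\sum S(y_i)^*S(y_i)$ has $\alpha$-spectrum in $B(0,4R)$, so $\|\alpha_t(z)-z\|\le CR|t|\|z\|$. By dilating a fixed Schwartz probability density we find a density $g$, with Fourier transform supported in $B(0,CR)$, such that $\|z\|\le2\|\alpha_g(z)\|$. So it suffices to estimate $\varphi(z)$ for $\varphi=\rho\circ\alpha_g$, where $\rho$ is a faithful normal state.

Let $a,x\in M$ with $\|a\|\le1$. Let $\Pi=\eta(D/R)$, where $\eta\in C_c^\infty$ equals $1$ on a sufficiently large fixed ball. Then $\varphi(aS(x))=\varphi(\Pi(a)S(x))$. Put:
\[
x'=\chi_l(D)x,\qquad a_t=\alpha_{-t}(\Pi a),\qquad \varphi_t=\varphi\circ\alpha_t.
\]
A second operator $\Pi'$ of the same form fixes all the elements $a_t$ and $a_tx'$. The map $\partial\Pi'$ is normal on $M$ and has norm at most $CR^{m_0}$ for some fixed $m_0$. The Leibniz rule gives:
\[
\varphi(aS(x))=\int f_j(t)\big[(\varphi_t\circ\partial\Pi')(a_tx')-\varphi_t((\partial\Pi'a_t)x')\big]\,dt.
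\]
Since $\|\alpha_s(x)\omega\|=\|x(\omega\circ\alpha_s)\|$, it follows that:
\[
\|S(x)\varphi\|\le\iint\big(\|xF_1(t,s)\|+\|xF_2(t,s)\|\big)\,dt\,ds,
\]
where:
\[
F_1=Cf_j(t)f_l(s)\,\varphi_t\circ\partial\Pi'\circ\alpha_s,\qquad F_2=CR^{m_0}f_j(t)f_l(s)\,\varphi_{t+s}.
\]
These are Schwartz functions $\R^{2d}\to M_*$, and each of their Schwartz seminorms is bounded by a polynomial in $R$, uniformly in $\rho$. Expand them in Hermite functions: $F_e=\sum_\nu h_\nu\omega_{e\nu}$. The numbers $\|h_\nu\|_{L^1}$ grow polynomially, and every sum $\sum_\nu\langle\nu\rangle^k\|\omega_{e\nu}\|$ is bounded by a Schwartz seminorm of $F_e$. Hence the functionals $C\langle\nu\rangle^{2d+1}\|h_\nu\|_{L^1}\omega_{e\nu}$ satisfy the hypothesis of Lemma \ref{interpolation}, and the sum of their norms is at most $CR^{2\kappa}$ for a fixed $\kappa$. That lemma gives \eqref{claim}.
\end{proof}

\subsection{Structure of smooth derivations}\label{structure_sec}
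In this subsection and the next, $A$ is separable and acts faithfully on $\HH$ in an irreducible covariant representation with unitary group $U$. We put $M=A''$ and $N=A'$. The space $\HH$ is separable and ${\rm Ad}\,U$ is ergodic on $N$.

By ergodicity, the spectrum $L\subset\R^d$ of the action on $N$ equals its Connes spectrum. By the theorem of Connes and Takesaki \cite[Theorem III.3.2]{CT}, $L$ is therefore the kernel of the dual action on the center of $N\rtimes\R^d$. In particular it is a closed subgroup. Let $V$ be its linear span, and fix $\ell$ such that every point of $V$ is within distance $\ell$ of $L$. We choose coordinates adapted to $\R^d=V\oplus V^\perp$ and write $p=p'+p''$ and $D=(D',D'')$ accordingly. For $t\in V^\perp$ the unitary $U_t$ commutes with $N$, so we have:
\begin{equation}\label{inner}
U_t\in M^G\quad\textrm{ for }t\in V^\perp.
\end{equation}

In the directions of $V$, the $\alpha$-spectrum can be shifted isometrically at a linear cost.

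\begin{lem}\label{isometries}
Let $\partial$ be a normal smooth derivation of $M_\infty$. For every $p\in V$ there is an isometric column $v$ with $\alpha$-spectrum in $B(p,\ell+1)$ such that $\|\partial v\|\le C\langle p\rangle$, where $C$ does not depend on $p$.
\end{lem}

\begin{proof}
Realize $N\rtimes\R^d$ on $\HH\otimes L^2(\R^d,ds)$ as the algebra generated by $N\otimes1$ and the unitaries $U_t\otimes e^{-it\cdot s}$. The dual action is implemented by translations in $s$. The commutant $F$ consists of the elements of $M\bar\otimes B(L^2)$ which commute with those unitaries. It contains the projections $e_q$ of multiplication by the indicator function of $B(q,\epsilon)$.

If $q\in L$, translation by $q$ normalizes $F$ and fixes its center. So $e_0$ and $e_q$ have the same central support, and there are partial isometries $w_k\in e_qFe_0$ with $\sum w_k^*w_k=e_0$. Take a unit vector $\zeta\in L^2(B(0,\epsilon))$ and an orthonormal basis $\eta_i$ of $L^2(B(q,\epsilon))$. The slices $\eta_i^*w_k\zeta\in M$ form an isometric column. Its $\alpha$-spectrum lies in $B(q,2\epsilon)$, because:
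\[
\alpha_t(\eta_i^*w_k\zeta)=\eta_i^*e^{it\cdot s}w_ke^{-it\cdot s}\zeta.
\]

Now follow the segment from $0$ to $p$ by points of $L$. This gives $q_1,\dots,q_n\in L$ with $1\le n\le|p|+1$, $|q_j|\le2\ell+1$ and $|p-\sum q_j|\le\ell$. Let $v$ be the product of the corresponding columns, constructed with $\epsilon=1/(2n)$. By Proposition \ref{columns} and \eqref{bernstein}, $\partial$ is uniformly bounded on the factors, so the Leibniz rule gives $\|\partial v\|\le Cn$.
\end{proof}

We measure derivations in an analog of Kato's uniformly local $L^2$ norm. With $w(t)=e^{-\langle t\rangle}$, define:
\[
\WW(x)=\int w(t)\alpha_t(x)\,dt,\qquad \|x\|_w=\|\WW(x^*x)\|^{1/2},
\]
\[
\|x\|_{s,l}=\max_{|\gamma|\le s,\ |\beta|\le l}\|D^\gamma(D'')^\beta x\|_w.
\]
The norm $\|\cdot\|_w$ is $\alpha$-invariant. Consequently $\|x\|_w^2$ is equivalent to the supremum of $\int_Q\|\alpha_t(x)\xi\|^2dt$ over unit vectors $\xi$, where $Q$ is $[0,2\pi]^d$ or any of its translates.

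\begin{lem}\label{norms}
Let $\chi\in C_c^\infty(\R^d)$, let $x,h\in M_\infty$, and let $(y_n)_{n\in\Z^d}$ be a finitely supported family in $M_\infty$. Then:
\begin{enumerate}
\item $\|(\chi(D-n)x)_{n\in\Z^d}\|\le C_\chi\|x\|_w$ and $\sup_n\|\chi(D-n)(x^*x)\|\le C_\chi\|x\|_w^2$,
\item $\|\sum_ny_n\|_w\le C\max_{|\gamma|\le d}\|((D-n)^\gamma y_n)_n\|$,
\item $\|x\|\le C\|x\|_{d,0}$ and $\|hx\|_w+\|xh\|_w\le C\|h\|_{C^d}\|x\|_w$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\chi(D)=\alpha_f$. The vectors $\chi(D-n)(x)\xi$ are the Fourier coefficients of the periodization of $f(t)\alpha_t(x)\xi$. So the first estimate in (1) follows from Parseval's identity and the rapid decay of $f$. For the second, the numerical radius is bounded by $\sup_\xi\int|f(t)|\|\alpha_t(x)\xi\|^2dt$.

The first estimate in (3) is the Sobolev inequality. The same inequality in the variable $s$ gives, for Hilbert space valued $F$:
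\[
\int_Q\|F(t,t)\|^2dt\le C\sum_{|\gamma|\le d}\int_Q\int_Q\|\partial_s^\gamma F(t,s)\|^2\,dt\,ds.
\]
For (2) take $F(t,s)=\sum_ne^{i(t-s)\cdot n}\alpha_s(y_n)\xi$ and use Parseval's identity in $t$. For $\|xh\|_w$ take $F(t,s)=\alpha_t(x)\alpha_s(h)\xi$. The bound on $\|hx\|_w$ is clear.
\end{proof}

We can now describe all smooth derivations in this representation.

\begin{theo}\label{structure}
Let $\delta$ be a normal smooth derivation of $M_\infty$.
\begin{enumerate}
\item There is $h\in M_\infty$ such that $\delta^0=\delta-[h,\cdot\,]$ commutes with $D''$.
\item There are $C,m$ such that $\|\delta x\|_w\le C(\|x\|_{1,0}+\|x\|_{0,m})$.
\item There is $C$ such that $\|\WW(\delta(x^*x))\|\le C\|x\|_w^2$.
\end{enumerate}
\end{theo}

\begin{proof}
(1) By \eqref{inner}, the elements $\delta(U_t)U_t^*$, $t\in V^\perp$, form a bounded subset of $M_\infty$. Let $h\in M_\infty$ be their $\sigma$-weak average with respect to an invariant mean. The Leibniz rule gives $h=\delta(U_t)U_t^*+U_thU_t^*$, that is, $\delta^0(U_t)=0$. So $\delta^0$ commutes with $\alpha_t$ for $t\in V^\perp$.

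(2) Fix $\chi\in C_c^\infty(B(0,r))$ with $\sum_{n\in\Z^d}\chi(p-n)=1$. Let $\partial$ be any normal smooth derivation, with $m\ge1$ as in Proposition \ref{columns}, and put $\mu(n)=\langle n\rangle+\langle n''\rangle^m$. We claim that if $y_n$ has $\alpha$-spectrum in $B(n,r)$, then:
\begin{equation}\label{key}
\|(\partial y_n)_n\|\le C\|(\mu(n)y_n)_n\|.
\end{equation}
Let $v_n$ be the column of Lemma \ref{isometries} for $p=-n'$. The left side of \eqref{key} is the norm of the column with blocks:
\[
v_n\partial(y_n)=\partial(v_ny_n)-\partial(v_n)y_n.
\]
The second term contributes at most $C\|(\langle n\rangle y_n)_n\|$. The block $v_ny_n$ has $\alpha$-spectrum in $B(n'',r+\ell+1)$. Writing $D=n''+(D-n'')$ and using \eqref{bernstein}, we get $\|(v_ny_n)_n\|_{C^m}\le C\|(\langle n''\rangle^my_n)_n\|$. So Proposition \ref{columns} bounds the first term, and \eqref{key} follows.

Put $x_n=\chi(D-n)x$, so that $x=\sum x_n$ in $M_\infty$. The element $(D-n)^\gamma\delta(x_n)$ is a linear combination of terms $\delta_\beta((D-n)^\nu x_n)$ with $|\beta|+|\nu|=|\gamma|$. By Lemma \ref{norms}(2) and \eqref{key}, for large enough $m$ we have:
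\[
\|\delta x\|_w\le C\max_{|\nu|\le d}\|(\mu(n)(D-n)^\nu\chi(D-n)x)_n\|.
\]
The function $\mu^2$ is bounded by a multiple of the sum of squares of the monomials $n_j$ and $(n'')^\beta$, $|\beta|\le m$. Substitute $n=D-(D-n)$ in each monomial and apply Lemma \ref{norms}(1). This proves (2).

(3) The derivation $[h,\cdot\,]$ satisfies (3) by Lemma \ref{norms}(3) and the Cauchy-Schwarz inequality, so consider $\delta^0$. With $b_n=\chi(D-n)(x^*x)$ we have:
\[
\WW(\delta^0b_n)=\int e^{it\cdot n}w(t)Z_n(t)\,dt,\qquad Z_n(t)=e^{-it\cdot n}\alpha_t(\delta^0b_n).
\]
Choose $m$ so that \eqref{key} holds for all $\delta^0_\gamma$ with $|\gamma|\le d+2$. Consider a derivative of $Z_n$ of order at most $d+2$ in $t'$ and of any fixed order in $t''$. Since $\delta^0$ commutes with $D''$, it only involves those $\delta^0_\gamma$. By \eqref{key} and Lemma \ref{norms}(1) it is bounded by $C\mu(n)\|x\|_w^2$. Integration by parts gives:
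\[
\|\WW(\delta^0b_n)\|\le C\mu(n)\langle n'\rangle^{-d-2}\langle n''\rangle^{-m-d-2}\|x\|_w^2,
\]
and this is summable over $n$.
\end{proof}

\subsection{Integration}
In Theorem \ref{structure}(2) the higher order term involves only $D''$, and these derivatives can be controlled first by part (1). This makes the energy method applicable.

\begin{theo}\label{integration}
In the setting of Subsection \ref{structure_sec}, every smooth $*$-derivation $\delta$ of $A_\infty$ is a pregenerator, and the group it generates preserves $A_\infty$.
\end{theo}

\begin{proof}
By Lemma \ref{extension}, Theorem \ref{structure} applies to all $\delta_\gamma$. We have the identity:
\[
[D^\gamma(D'')^\beta,\delta]=D^\gamma[(D'')^\beta,{\rm ad}\,h]+[D^\gamma,\delta](D'')^\beta.
\]
So for each $s$ there is $m_s$ such that, for $|\gamma|\le s$ and $|\beta|\le l$:
\begin{equation}\label{commutator}
\|[D^\gamma(D'')^\beta,\delta]u\|_w\le C_{s,l}(\|u\|_{s,l}+\|u\|_{s-1,l+m_s}),
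\end{equation}
where the last term is absent if $s=0$. In particular there is $m\ge2$ with $\|\delta u\|_{0,l}\le C_l\|u\|_{m,l}$ for all $l$. Fix $k$ with $2k>m$.

Suppose that $0\le\epsilon\le1$ and that $u$ is a $C^1$ curve in $A_\infty$ satisfying:
\begin{equation}\label{parabolic}
u'=(\delta-\epsilon\Delta^k)u+f.
\end{equation}
Conjugation by $w^{1/2}$ changes the $k$-th power of the Laplacian on $\R^d$ by lower order terms with bounded smooth coefficients. So G\aa rding's inequality, applied to $w(t)^{1/2}\alpha_t(x)\xi$, gives ${\rm Re}\,\WW(x^*\Delta^kx)\ge-C\WW(x^*x)$. Together with Theorem \ref{structure}(3) this yields the operator inequality:
\[
\begin{aligned}
\WW(u^*u)'&=\WW(\delta(u^*u))-2\epsilon\,{\rm Re}\,\WW(u^*\Delta^ku)+2\,{\rm Re}\,\WW(u^*f)\\
&\le C(\|u\|_w^2+\|f\|_w^2).
\end{aligned}
\]
Apply it to $D^\gamma(D'')^\beta u$, integrate in time and take norms. Using \eqref{commutator}, Gronwall's lemma and induction on $s$, we find for all $s,l,t_0$ numbers $C,l'$, independent of $\epsilon$, such that:
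\begin{equation}\label{energy}
\sup_{[0,t_0]}\|u\|_{s,l}\le C\Big(\|u(0)\|_{s,l'}+\sup_{[0,t_0]}\|f\|_{s,l'}\Big).
\end{equation}

Next we solve \eqref{parabolic} for $\epsilon>0$, $f=0$ and $u(0)=x\in A_\infty$. Let $\mathcal V_{s,l}$ be the completion of $A_\infty$ in $\|\cdot\|_{s,l}$. These spaces embed in $\mathcal V_{0,0}$, on which $\alpha$ acts isometrically, and their intersection is $A_\infty$ by Lemma \ref{norms}(3). The operator $e^{-t\Delta^k}$ is convolution with a dilated Schwartz function. So for $t\le1$ it maps $\mathcal V_{s,l}$ to $\mathcal V_{s+j,l}$ with norm at most $Ct^{-j/2k}$. Since $m<2k$, Picard iteration gives a solution of the equation:
\[
u_\epsilon(t)=e^{-\epsilon t\Delta^k}x+\int_0^te^{-\epsilon(t-r)\Delta^k}\delta u_\epsilon(r)\,dr
\]
which is continuous from $[0,\infty)$ to every $\mathcal V_{m,l}$. If $u_\epsilon$ is continuous in $\mathcal V_{s+1,l}$ for all $l$, then by \eqref{commutator} and Theorem \ref{structure}(2), $\delta u_\epsilon$ is continuous in $\mathcal V_{s,l}$ for all $l$. The equation then shows that $u_\epsilon$ is continuous in $\mathcal V_{s+2,l}$. Hence $u_\epsilon$ is a continuous curve in $A_\infty$, and so a $C^1$ solution of \eqref{parabolic}.

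By \eqref{energy} the curves $u_\epsilon$ are bounded in $A_\infty$ on compact intervals, so $\epsilon\Delta^ku_\epsilon\to0$ there. Applying \eqref{energy} with $\epsilon=0$ to their differences, we see that they converge in $A_\infty$ to a solution of $u'=\delta u$, $u(0)=x$, and that this solution is unique. The same holds for $-\delta$.

Put $\beta_t(x)=u(t)$. By uniqueness and the Leibniz rule, $\beta$ is a group of $*$-automorphisms of $A_\infty$. They preserve spectra, so they are isometric and extend to a strongly continuous group on $A$. The dense invariant subspace $A_\infty$ is a core for its generator.
\end{proof}

\subsection{Ergodic actions of compact groups}
Now let $G$ be compact, let $U$ be a unitary representation on $\HH$, and let $N\subset B(\HH)$ be a von Neumann algebra on which ${\rm Ad}\,U$ acts ergodically. By the theorem of H\o egh-Krohn, Landstad and St\o rmer \cite{HLS}, the invariant state $\tau$ of $N$ is a faithful trace and each $E_RN$ is finite dimensional.

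If $\Delta$ equals $r_1^2$ and $r_2^2$ in two representations, the triangle inequality for $(\sum\|P_j\xi\|^2)^{1/2}$ gives $|r_1-r_2|\le\Delta^{1/2}\le r_1+r_2$ in their tensor product. So each $a\in N_F$ changes $\Lambda$-spectra of vectors by a bounded amount.

We call $X\subset\HH$ {\it finitely generated} if it is the closed span of $NX_0$ for a finite dimensional invariant subspace $X_0$. By the same inequality, $X_F$ is then the span of $N_FX_0$ and each $E_RX$ is finite dimensional. A symmetric operator on $X_F$ commuting with $U$ and $N_F$ is bounded, since it satisfies a polynomial equation on $X_0$ and hence on $X_F$.

The next lemma says that the spectrum of $\Lambda$ on $X$ can always be lowered by elements of $N_F$. The operators $b_i$ in its proof are modeled on the correctors of homogenization theory.

\begin{lem}\label{ground}
Let $X$ be finitely generated. There is no sequence of unit vectors $\xi_n\in X_F$ with $\Lambda\xi_n=r_n\xi_n$ and $r_n\to\infty$ such that:
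\begin{equation}\label{bottom}
\|E_{r_n-c}\,a\xi_n\|\to0\quad\textrm{ for all }a\in N_F,\ c>0.
\end{equation}
\end{lem}

\begin{proof}
Let $N_1\subset N_F$ be the sum of the isotypic components of the types occurring in $(\C\oplus\mathfrak g_\C)^{\otimes3}$. The operators $n_0+\sum n_iP_i$ on $X_F$ with $n_i\in N_1$ form a finite dimensional space $\mathcal Y$. So there is a finite dimensional self-adjoint invariant subspace $W\subset N_F$, containing $1$, such that every element of $\mathcal Y$ commuting with $W$ commutes with $N_F$. Take a $\tau$-orthonormal self-adjoint basis of $W$. The sum of its squares is invariant, so after multiplying by a common scalar we get a basis $a_j$ with $\sum a_j^2=1$. The map:
\[
\Phi(Y)=\sum_ja_jYa_j
\]
commutes with ${\rm Ad}\,U$. It is $\tau$-symmetric on $N_F$, and its fixed points there commute with $W$, because $2\tau(z^*(z-\Phi z))=\sum\tau([a_j,z]^*[a_j,z])$.

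We first correct the $P_i$ so that they are fixed by $\Phi$. The elements $c_i=\Phi(P_i)-P_i=\sum_ja_j[P_i,a_j]$ of $N_F$ are self-adjoint and transform like the basis of $\mathfrak g$. If $z$ commutes with $W$, the trace property gives $2\tau(zc_i)=\tau(z[P_i,\sum a_j^2])=0$. So there is a unique $b_i\in N_1$, orthogonal to the fixed points of $\Phi$, with $b_i-\Phi(b_i)=c_i$. By uniqueness the $b_i$ are self-adjoint and transform like the $c_i$. We obtain:
\begin{equation}\label{harmonic}
\widetilde P_i:=P_i+b_i,\qquad \Phi(\widetilde P_i)=\widetilde P_i.
\end{equation}

Next we separate the degenerate directions. For a word $\nu$ let $a_\nu$ be the corresponding product of the $a_j$, and define:
\[
g^{(k)}_{il}=\sum_{|\nu|=k}[\widetilde P_i,a_\nu]^*[\widetilde P_l,a_\nu].
\]
The matrix $g^{(k)}$ is a positive element of the finite dimensional C$^*$-algebra $({\rm End}(\mathfrak g_\C)\otimes N)^G$. Its kernel consists of the vectors $(\zeta_l)\in\HH^d$ such that $\sum_l[\widetilde P_l,a]\zeta_l=0$ for all $a\in W^k$. The kernel projections decrease, so from some $k$ on they are equal to a fixed projection $q$. Fix this $k$. Then:
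\begin{equation}\label{elliptic}
g^{(k)}\ge c_0(1-q)\quad\textrm{ for some }c_0>0.
\end{equation}
The identity $[\widetilde P_l,a]b=[\widetilde P_l,ab]-a[\widetilde P_l,b]$ shows that the kernel is invariant under $W$. So the entries of $q$ commute with $W$. Taking adjoints in $\sum_l[\widetilde P_l,a]q_{li}=0$, we see that the operators $Y_i=\sum_lq_{il}\widetilde P_l\in\mathcal Y$ commute with $W$, and hence with $N_F$. The operator $\sum Y_i^*Y_i$ also commutes with $U$, so it is bounded. Therefore:
\begin{equation}\label{degenerate}
\sum_lq_{il}P_l\ \textrm{ is bounded on }X_F.
\end{equation}

Now suppose that a sequence $\xi_n$ as in the statement exists. In an ultrapower of $X$, consider the vectors represented by bounded sequences whose $n$-th term has $\Lambda$-spectrum within a bounded distance of $r_n$. The algebra $N_F$ acts on these vectors, and so do the symmetric operators:
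\[
H=(\Lambda-r_n)_n,\qquad \theta_i=(P_i/r_n)_n.
\]
The $\theta_i$ commute with each other, with $N_F$ and with $H$. We have $\sum\theta_i^2=1$, and $\sum_lq_{il}\theta_l=0$ by \eqref{degenerate}. Since $H$ is also represented by $(\Lambda^2-r_n^2)/2r_n$, we have $[H,a]=\sum\theta_i[P_i,a]$.

Let $\mathcal R$ be the $*$-algebra generated by $N_F$ and the $\theta_i$, let $\xi=(\xi_n)$, and restrict everything to the closure of $\mathcal R\xi$. Since $H\xi=0$ and $[H,\mathcal R]\subset\mathcal R$, the operator $H$ preserves $\mathcal R\xi$. This space consists of analytic vectors, so $H$ is essentially self-adjoint on it. By \eqref{bottom}, $H\ge0$.

Let $K$ be the closure of $H+\sum\theta_ib_i-\lambda$, with $\lambda$ chosen so that its spectrum has minimum $0$. Then $[K,\mathcal R]\subset\mathcal R$, so $\mathcal R$ preserves the domains of all powers of $K$. Moreover $[K,a]=\sum\theta_i[\widetilde P_i,a]$. From \eqref{harmonic} and \eqref{elliptic} we obtain, on the domain of $K$:
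\begin{equation}\label{variance}
\sum_{|\nu|=k}a_\nu^*Ka_\nu=K,\qquad \sum_{|\nu|=k}\|[K,a_\nu]\eta\|^2\ge c_0\|\eta\|^2.
\end{equation}
Take a unit vector $\eta$ in the spectral subspace of $K$ for $[0,\epsilon]$, where $\epsilon\le1$. The first relation gives $\langle Ka_\nu\eta,a_\nu\eta\rangle\le\epsilon$. The iterated commutators of $K$ with $a_\nu$ are bounded, so $\langle K^3a_\nu\eta,a_\nu\eta\rangle\le C$. By the Cauchy-Schwarz inequality, $\|Ka_\nu\eta\|^2\le C\epsilon^{1/2}$. Hence $[K,a_\nu]\eta\to0$ as $\epsilon\to0$, which contradicts the second relation in \eqref{variance}.
\end{proof}

\begin{defin}
A {\it connection} on $X$ is a linear map $T:X_F\to X_\infty$ such that, for every $a\in N_F$, the commutator $[T,a]$ is the restriction of an element of $N_\infty$.
\end{defin}

By the Jacobi identity, if $T$ is a connection then so is every $T_\gamma$.

\begin{theo}\label{firstorder}
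Every connection $T$ on a finitely generated $X$ satisfies $\|T\xi\|\le C\|\Lambda\xi\|$.
\end{theo}

\begin{proof}
Let $N$ act pointwise on $Y=L^2(G,X)$, and let $G$ act by $(hF)(g)=U_hF(gh)$. Define $S:X_F\to Y_F$ by:
\[
(S\xi)(g)=U_g^{-1}TU_g\xi.
\]
This map is equivariant, and $[S,a]$ is bounded for $a\in N_F$. Since the isotypic components of $X$ are finite dimensional, $S^*:Y_F\to X_F$ and $|S|:X_F\to X_F$ are defined, and $X_F$ has an orthonormal basis of joint eigenvectors of $\Lambda$ and $|S|$. If $|S|\xi=s\xi$ with $s>0$ and $\|\xi\|=1$, then:
\[
(|S|-s)a\xi=(|S|+s)^{-1}\big(S^*[S,a]\xi+[S^*,a]S\xi\big).
\]
This vector has norm at most $C_a:=\|[S,a]\|+\|[S,a^*]\|$.

Suppose that $|S|\le n\Lambda$ fails for every $n$. Among the joint eigenvalues $(r,s)$ of $(\Lambda,|S|)$ with $s\ge nr$ choose one, $(r_n,s_n)$, with the smallest $r$, and let $\xi_n$ be a corresponding unit eigenvector. Then $r_n\to\infty$. On $E_{r_n-c}X$ we have $|S|\le n(r_n-c)\le s_n-nc$, and therefore:
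\[
\|E_{r_n-c}\,a\xi_n\|\le C_a/(nc).
\]
This contradicts Lemma \ref{ground}. Hence $\int\|U_g^{-1}TU_g\xi\|^2dg\le C\|\Lambda\xi\|^2$.

The same bound holds for each connection $T_\gamma$, that is, for each right invariant derivative of $g\mapsto U_g^{-1}TU_g\xi$. The Sobolev inequality on $G$ now bounds the value of this function at the identity.
\end{proof}

\subsection{Derivations vanishing on the fixed point algebra}
Let $\delta$ be a locally bounded $*$-derivation with $\delta(A^G)=0$. For $x\in E_{R_0}A$ and $R\ge R_0$, define the truncated evolution in $E_RA$ by:
\begin{equation}\label{galerkin}
u_R(t)=e^{tE_R\delta}x.
\end{equation}

\begin{prop}\label{fibre}
The derivation $\delta$ is conservative. Moreover, let $x\in A_F$ and $s\in\mathbb N$, and let $\mathcal F_s\subset A^G$ be the set of elements $E((\Lambda^{2s}y)^*\Lambda^{2s}y)$, where $y=u_R(t)$ or $y=\delta u_R(t)$, with $R\ge R_0$ and $0\le t\le s$. Then every pure state of $A^G$ is bounded on $\mathcal F_s$.
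\end{prop}

\begin{proof}
Let $\omega$ be a pure state of $A^G$, let $(\pi,\HH,\Omega,U)$ be the covariant GNS representation of $\omega\circ E$, and put $N=\pi(A)'$. An invariant element of $N$ commutes with the irreducible action of $A^G$ on $\HH^G$, and $\Omega\in\HH^G$ is separating for $N$. So the action on $N$ is ergodic. We omit $\pi$ from the notation.

Define $Ty\Omega=\delta(y)\Omega$ for $y\in A_F$. By \eqref{sobolev}, each $\Lambda^{2s}\delta$ is a bounded right $A^G$-module map on $E_RA$ for the inner product $E(y^*z)$. Such a map $B$ satisfies $E((By)^*By)\le\|B\|^2E(y^*y)$, see \cite[Theorem 2.8]{P}. So $T$ is well defined and extends to a map $\HH_F\to\HH_\infty$ which is continuous on each $E_R\HH$. It satisfies:
\begin{equation}\label{implement}
[T,y]=\delta(y)\quad\textrm{ on }\HH_F,\qquad y\in A_F.
\end{equation}
In particular $T$ commutes with $(A^G)''=(A'')^G=(N\cup U)'$. Hence it maps $X_F$ into $X_\infty$ for every finitely generated $X$.

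One such space is $\overline{N\Omega}$, and by \eqref{sobolev} its space of smooth vectors is $N_\infty\Omega$. So for $a\in N_F$ we have $Ta\Omega=a'\Omega$ with $a'\in N_\infty$, and \eqref{implement} gives $[T,a]y\Omega=yTa\Omega=a'y\Omega$. Thus $T$ is a connection on every finitely generated $X$, and Theorem \ref{firstorder} yields:
\begin{equation}\label{allorders}
\|T_\gamma\xi\|\le C_{X,\gamma}\|\Lambda\xi\|,\qquad\xi\in X_F.
\end{equation}

The functional $\xi\mapsto\langle T\xi,\Omega\rangle$ depends only on the projection of $\xi$ to $\overline{N\Omega}$. Since $P_j\Omega=0$, \eqref{allorders} gives $|\langle TP^\gamma\xi,\Omega\rangle|\le C_\gamma\|\Lambda\xi\|$ for all $\gamma$. So the functional is given by a smooth vector $b\Omega$, $b\in N_\infty$. For $y,z\in A_F$ we obtain:
\[
\langle Ty\Omega,z\Omega\rangle+\langle y\Omega,Tz\Omega\rangle=\langle\delta(z^*y)\Omega,\Omega\rangle=\langle y\Omega,bz\Omega\rangle.
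\]
Hence $b=b^*$ and $T^0=T-b/2$ is skew-symmetric on $\HH_F$.

On $X_F$ we have $\|T^0\xi\|\le C\|\Lambda\xi\|$ and $|{\rm Re}\langle T^0\xi,\Lambda^2\xi\rangle|\le C\|\Lambda\xi\|^2$ by \eqref{allorders}. By Nelson's commutator theorem \cite[Theorem X.37]{RS}, $T^0$ is essentially skew-adjoint on each $X_F$. These spaces exhaust $\HH_F$, so it is essentially skew-adjoint on $\HH_F$. By \eqref{implement}, the generator of the corresponding automorphism group of $B(\HH)$ maps $\pi(y)$ to $\pi(\delta y)$. Consequently $\|\pi(y+\lambda\delta y)\|\ge\|\pi(y)\|$ for real $\lambda$. Since $E$ is faithful, these representations $\pi$ determine the norm of $A$, and so $\delta$ is conservative.

Finally, let $X$ be generated by the orbit of $x\Omega$. Then $\xi_R=u_R(t)\Omega=e^{tE_RT}x\Omega$ lies in $E_RX$. The projection $E_R$ commutes with the $P_j$, so for each $m$ we have:
\[
\frac d{dt}\sum_{|\gamma|\le m}\|P^\gamma\xi_R\|^2=2\,{\rm Re}\sum_{|\gamma|\le m}\langle P^\gamma T\xi_R,P^\gamma\xi_R\rangle\le C\sum_{|\gamma|\le m}\|P^\gamma\xi_R\|^2.
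\]
Here we used \eqref{allorders} and the boundedness of $b$, and $C$ does not depend on $R$. So the vectors $\xi_R$, and by \eqref{allorders} also $T\xi_R$, are bounded in $X_\infty$ for $0\le t\le s$.
\end{proof}

\section{General smooth derivations}

We now remove the assumptions of the previous section and prove the main results. We call $A$ {\it $G$-prime} if any two nonzero invariant closed ideals have nonzero intersection. This property passes to the unitization of a nonunital algebra.

\begin{lem}\label{prime}
If $G=\R^d$ and $A$ is separable and $G$-prime, then there is an irreducible covariant representation which is faithful on $A$.
\end{lem}

\begin{proof}
A countable base of the primitive ideal space gives nonzero invariant ideals $I_n$ such that every nonzero invariant ideal contains one of them. The annihilator of $I_n$ is invariant, so $I_n$ is essential. A faithful nondegenerate representation of $I_n$ therefore extends to a faithful representation of $A$. The associated regular representation is faithful on $A\rtimes G$ and nondegenerate on $I_n\rtimes G$, so the ideal $I_n\rtimes G$ is essential too. The primitive ideal space of $A\rtimes G$ is a Baire space, and hence some irreducible representation is nonzero on every $I_n\rtimes G$. Its kernel in $A$ is an invariant ideal containing no $I_n$, so it is zero.
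\end{proof}

The abelian case is completed by an extreme point argument, as in de Branges' proof of the Stone-Weierstrass theorem.

\begin{theo}\label{abelian}
For every action of an abelian Lie group $G$ on a C$^*$-algebra $A$, every $*$-derivation $\delta:A_\infty\to A_\infty$ is a pregenerator. If $G$ is connected and $A$ is separable and $G$-prime, then the group it generates preserves $A_\infty$.
\end{theo}

\begin{proof}
The second statement follows from Lemma \ref{prime} and Theorem \ref{integration}. For the first we may assume that $G=\R^d$ and, by Lemma \ref{separable}, that $A$ is separable. By Lemma \ref{extension}(3) and Theorem \ref{integration}, $\delta$ induces a pregenerator on $\pi(A)$, with core $\pi(A_\infty)$, for every irreducible covariant representation $(\pi,U)$. These representations determine the norm of $A$, so $\delta$ is conservative.

Suppose that the weak$^*$ closed space:
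\[
\mathcal S=\{\psi\in A^*:\ \psi\circ(1-\delta)=0\}
\]
is nonzero, and let $\psi$ be an extreme point of its unit ball. By Lemma \ref{extension}, $\psi$ extends to a functional of norm one on $\MM_c$ which annihilates $(1-\delta)\MM_\infty$.

Let $I$ be an invariant ideal of $A$ and $z_I\in\MM$ its support projection. It is central and invariant, and $\delta(z_I)=0$. So the functionals $\psi(z_I\,\cdot)$ and $\psi((1-z_I)\,\cdot)$ restrict to elements of $\mathcal S$. Their norms on $\MM_c$ add up to one, so restriction to $A$ does not decrease either norm. By extremality, $\psi(z_I\,\cdot)$ is a multiple of $\psi$ on $A$. If $\psi|_I\ne0$, the multiple is one, and hence $\psi((1-z_I)\,\cdot)=0$ on $\MM_c$. If $\psi|_I=0$, then $\psi(z_I\,\cdot)=0$ by normality, because $z_I$ is the limit of a net $\alpha_f(e_i)$, with $e_i$ an approximate unit of $I$ and $f$ a smooth compactly supported probability density.

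Since $z_{I\cap J}=z_Iz_J$, it follows that if $\psi$ is nonzero on $I$ and on $J$, then it is nonzero on $I\cap J$. So $A/I_0$ is $G$-prime, where $I_0$ is the largest invariant ideal on which $\psi$ vanishes. By Lemma \ref{prime} there is an irreducible covariant representation with $\ker\pi=I_0$. Then $\psi$ is a functional on $\pi(A)$ annihilating the dense subspace $(1-\delta)\pi(A_\infty)$, which is a contradiction. Thus $1-\delta$ has dense range.
\end{proof}

For compact groups the bounds of Proposition \ref{fibre} depend on the pure state. We make them uniform by cutting with central projections of $\MM^G$.

\begin{theo}\label{compact}
For every action of a compact Lie group on a C$^*$-algebra $A$, every $*$-derivation $\delta:A_F\to A_\infty$ which is bounded on each isotypic component is a pregenerator.
\end{theo}

\begin{proof}
Suppose first that $\delta(A^G)=0$. By Lemma \ref{separable} we may assume that $A$ is separable. The extension of $\delta$ to $\MM_F$ vanishes on $\MM^G$, which is the $\sigma$-weak closure of $A^G$. So it is conservative, by Proposition \ref{fibre} applied to $\MM_c$. Let $\psi\in A^*$ annihilate $(1-\delta)A_F$. Its normal extension annihilates $(1-\delta)\MM_F$. We fix $x\in A_F$ and show that $\psi(x)=0$.

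By Proposition \ref{fibre} and the uniform boundedness principle, $\mathcal F_s$ is norm bounded in each irreducible representation of $A^G$. Let $I_{s,n}$ be the closed ideal of $A^G$ generated by the elements $(b-n)_+$ with $b\in\mathcal F_s$. These ideals decrease in $n$, and each pure state vanishes on one of them. Every state $\rho$ of the separable algebra $A^G$ is an integral of pure states, so dominated convergence gives $\|\rho|_{I_{s,n}}\|\to0$ as $n\to\infty$. Let $1-z_{s,n}$ be the support projection of $I_{s,n}$ in $\MM^G$. Then the $z_{s,n}$ are central in $\MM^G$, they increase to $1$, and:
\[
\|bz_{s,n}\|\le n\quad\textrm{ for all }b\in\mathcal F_s.
\]

The functional $a\mapsto\psi(xa)$ is normal on $\MM^G$. So, given $\epsilon>0$, we can choose $n_s$ so large that $z=\bigwedge_sz_{s,n_s}$ satisfies $|\psi(x)-\psi(xz)|<\epsilon$. Put $v_R(t)=u_R(t)z$, with $u_R$ as in \eqref{galerkin}. By \eqref{sobolev}, the elements $\delta v_R(t)=\delta(u_R(t))z$ are bounded in $\MM_\infty$, uniformly in $R$ and in $t$ from a bounded interval. Hence, uniformly on such intervals, we have:
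\[
\|v_R'-\delta v_R\|=\|(1-E_R)\delta v_R\|\to0\quad\textrm{ as }R\to\infty.
\]
Since $\delta$ is conservative, the left derivative of $\|v_R\|$ is at most $\|v_R'-\delta v_R\|$, and so $\|v_R(t)\|\le\|x\|+o(1)$. On the other hand $\psi(v_R)'=\psi(v_R)+o(1)$, so $\psi(v_R(t))\to e^t\psi(xz)$. Therefore $e^t|\psi(xz)|\le\|\psi\|\|x\|$ for all $t\ge0$. This forces $\psi(xz)=0$, and hence $|\psi(x)|<\epsilon$. The theorem follows in this case.

For general $\delta$ we use the theorem of Christensen and Evans \cite[Theorem 2.1]{CE}: a bounded derivation of a von Neumann algebra $Q$ into a self-dual Hilbert $Q$-module with a normal left action of $Q$ is inner. Take $Q=\MM^G$. For each eigenvalue $r$ of $\Lambda$, the eigenspace $\MM_r\subset\MM$ is $\sigma$-weakly closed, and by \eqref{sobolev} it is such a module for the inner product $E(x^*y)$. Let $\delta^r:Q\to\MM_r$ be the corresponding component of the extension of $\delta$.

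The image of the unit ball of $Q$ under $\delta$ is bounded in $\MM_\infty$, so $\|\delta^r\|$ decreases faster than any power of $r$. The number of eigenvalues below $r$ grows polynomially. So there are $c_r>0$, growing faster than any power, with $\sum c_r^2\|\delta^r\|^2<\infty$. Applying the theorem to $\bigoplus c_r\delta^r$, we get $h_r\in\MM_r$ with $\delta^r=[h_r,\cdot\,]$ and $\|E(h_r^*h_r)\|\le Cc_r^{-2}$. By \eqref{sobolev}, the sum $h=\sum h_r$ converges in $\MM_\infty$. Since $\delta$ is a $*$-derivation, we can replace $h$ by its skew-adjoint part.

Now $\delta-[h,\cdot\,]$ is a locally bounded $*$-derivation in $\MM_c$ which vanishes on the fixed point algebra. By the first part it is a pregenerator, and so is its bounded perturbation $\delta$. In particular $\delta$ is conservative on $A_F$. If $\psi\in A^*$ annihilates $(1-\delta)A_F$, then its extension to $\MM_c$ annihilates the dense subspace $(1-\delta)\MM_F$, so $\psi=0$.
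\end{proof}

Combining the two cases we obtain the result announced in the introduction.

\begin{theo}\label{main}
Let $G$ be a Lie group which is compact or abelian, acting strongly continuously on a C$^*$-algebra $A$. Then every $*$-derivation $\delta:A_\infty\to A_\infty$ is closable, and its closure generates a strongly continuous one-parameter group of $*$-automorphisms of $A$.
\end{theo}

\begin{proof}
The abelian case is Theorem \ref{abelian}. In the compact case $\delta$ is continuous by Proposition \ref{autocont}, so Theorem \ref{compact} applies to its restriction to $A_F$. Since $A_F$ is dense in $A_\infty$, the closure of this restriction extends $\delta$.
\end{proof}

\section{Examples}

\subsection{Prime algebras}
Both statements of Theorem \ref{abelian} apply to every flow on a separable simple C$^*$-algebra and to every noncommutative torus with its dual action. They also apply to the circle actions on the Bunce-Deddens and Bunce-Deddens-Toeplitz algebras of \cite{KMRSW}.

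The polynomial domains used in \cite{KMRSW} are smaller than $A_\infty$, and our results do not cover all derivations on them. For example, let $U$ be the unilateral shift, $\mathbb K$ the label operator and $n>0$. The derivation $[U^n(\mathbb K+I),\cdot\,]$ of the Toeplitz algebra is unbounded on the finitely supported diagonal operators, so by Proposition \ref{autocont} it has no smooth extension.

\subsection{Flows which do not preserve smoothness}
Let the circle act on the $c_0$-direct sum $A=\bigoplus_nC(S^1)$ by rotating the $n$-th summand with speed $n$. Then $x\in A_\infty$ exactly when all $x_n$ are smooth and $n^k\|x_n^{(k)}\|\to0$ for all $k$. On the circle we have $\|f^{(j)}\|\le C_k\|f^{(k)}\|$ for $1\le j\le k$, so the formula:
\[
\delta(x)_n(\theta)=n\sin\theta\;x_n'(\theta)
\]
defines a smooth $*$-derivation. The commutator $[D_1,\delta]$ is not bounded by the $C^1$ norm. The flow of $\delta$ takes the smooth element $x_n=e^{-\sqrt n}\sin\theta$ to an element whose $n$-th component has derivative $e^{nt-\sqrt n}$ at $\theta=0$. This element is not smooth for any $t>0$. So the second statement of Theorem \ref{abelian} fails without primeness.

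\subsection{Compact groups which are not Lie groups}
Let $A$ be the Clifford C$^*$-algebra generated by anticommuting self-adjoint unitaries $c_1,c_2,\dots$, with trace $\tau$. The group $(\Z/2\Z)^{\mathbb N}$ acts ergodically by changes of signs, and $A_F$ is the algebra of polynomials in the $c_n$. With $c_0=0$, the antisymmetric Jacobi matrix:
\[
\delta(c_n)=2^nc_{n+1}-2^{n-1}c_{n-1}
\]
defines a quasi-free $*$-derivation $A_F\to A_F$, which preserves the span of the reduced monomials of each degree. The sequence given by $\xi_0=0$, $\xi_1=1$ and $\xi_{n+1}=\frac12\xi_{n-1}+2^{-n}\xi_n$ decreases geometrically. The nonzero functional $x\mapsto\tau(x\sum\xi_nc_n)$ annihilates $(1-\delta)A_F$, so $\delta$ is not a pregenerator. This example of a standard type shows that Theorem \ref{compact} depends on $G$ being a Lie group.

\end{document}
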